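\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\bsum}{\mathbin{\natural}}

\begin{document}

\title[Compressing disks for thin spheres]{A short proof of Tomova's bound on compressing disks for thin spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_0<w_1<\cdots$ be the widths of the thin spheres of an unsplit
link in thin position. Tomova proved that a thin sphere of width $w_n$
has at most $n$ disjoint, nonparallel, irreducible compressing disks on
a given side. We give a short, self-contained proof of this bound and of
her accompanying theorems on alternating levels, on the strands cut off
by irreducible disks, and on uniqueness. The proof rests on one
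observation about boundary sums of tangles and one inequality between
proportions of maxima.
\end{abstract}
\maketitle

\section{Introduction}

When thin position for a link is not bridge position, some level spheres
are thin, and one can ask how far they are from being incompressible.
Thompson \cite{Th} obtained an essential planar surface by compressing a
thin sphere, and Wu \cite{Wu} showed that a thinnest one needs no
compression. Other thin spheres can be compressible \cite{BZ}, but
Tomova \cite{T1} bounded their compressing disks. If $w_0<w_1<\cdots$
are the widths of the thin spheres, then one of width $w_n$ has at most
$n$ disjoint, nonparallel, irreducible compressing disks on a given
side. Wu's incompressibility theorem corresponds to $n=0$. We reprove
this bound (Corollary \ref{cor:bound}), the two structure theorems
behind it (Theorems \ref{thm:alt} and \ref{thm:same}), and the
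accompanying uniqueness statement (Theorem \ref{thm:unique}). The
results of \cite{T1} on disks lying on opposite sides of a sphere and on
prime links are not revisited.

The proof in \cite{T1} makes a compressing disk vertical by an isotopy
due to Wu, shows that the thick regions on its two sides do not overlap,
estimates widths by two highest-counterexample arguments, and then
analyzes the arcs in which two disks meet. Two observations replace
these steps. The first is that erasing the strands on one side of a disk
leaves a copy of the tangle on the other side. This does the work of
Wu's isotopy, and it also lets us compare two disks without looking at
their intersection. The second is that the proportion of maxima cannot
increase from one run of critical points to the next. This shows at once
that the levels between runs are thin and that their widths decrease.

The closest earlier argument is in Tomova's later paper \cite[Section 7,
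Facts 1 and 2]{T2}. There the critical points are first sorted into
nonoverlapping braid boxes, and adjacent runs are then exchanged using
the same width count as in Lemma \ref{lem:ratio} below. We exchange
arbitrary end segments of runs and read the result as a comparison of
ratios, which makes the sorting unnecessary. Such a comparison is
familiar in scheduling theory as Smith's ratio rule \cite{Sm}; see also
\cite{Si}.

\section{Thin position}

Thin position was introduced by Gabai \cite{Ga} and is surveyed in
\cite{Sc}. Identify $S^3$ minus its poles with $S^2\times\mathbb{R}$,
the second coordinate being the height. A link $L$ is assumed to miss
the poles, and height is assumed to be a Morse function on $L$ with
distinct critical values. Between each two consecutive critical values
fix one sphere $S^2\times\{t\}$, and call these spheres the
\emph{levels}. The \emph{width} of a level $S$ is $w(S)=|S\cap L|$, and
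the \emph{total width} of $L$ is the sum of the widths of its levels.
The link is in \emph{thin position} if no isotopic link has smaller
total width. A level is \emph{thin} if it has a maximum directly below
it and a minimum directly above it. The distinct widths of the thin
levels are $w_0<w_1<\cdots$.

\begin{remark}\label{rmk:four}
Going upward, the width rises by $2$ at a minimum and falls by $2$ at a
maximum. So the total width depends only on the sequence of maxima and
minima. Exchanging two neighbors in this sequence adds $4$ if a maximum
moves above a minimum, subtracts $4$ if a minimum moves above a maximum,
and otherwise has no effect.
\end{remark}

Throughout, $L$ is in thin position, $P=S^2\times\{0\}$ is a thin level,
and $B$ is the ball above $P$. We keep the two standing conventions of
\cite[Section 6]{T1}: the link $L$ is unsplit, and compressing disks lie
above $P$. Disks below $P$ are handled by turning $S^3$ upside down.

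Thus a \emph{compressing disk} is a disk $D$ properly embedded in $B-L$
such that both components of $P-\partial D$ meet $L$. It cuts $B$ into
balls $B_\alpha$ and $B_\beta$, and so divides the \emph{strands}, the
components of $L\cap B$, into nonempty collections
$\alpha\subset B_\alpha$ and $\beta\subset B_\beta$. We always choose
the labels so that the highest point of $L$ lies on $\beta$, and we call
$\alpha$ the \emph{short side} of $D$. Two disjoint compressing disks
are \emph{parallel} if the ball between them misses $L$.

\section{Rearranging $L$ above a thin sphere}

A \emph{tangle} is an oriented $3$-ball together with a properly
embedded compact $1$-manifold, possibly empty. We write $\cong$ for
orientation-preserving homeomorphism of tangles; such homeomorphisms may
be taken to be smooth. The \emph{boundary sum} of two tangles, written
$\bsum$, is formed by gluing their balls along unpunctured disks in the
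boundaries, respecting the orientations. A punctured sphere is
connected, so any two orientation-preserving embeddings of a disk in it
are ambient isotopic. Hence the sum depends, up to $\cong$, only on the
$\cong$-classes of the summands. Summing with an empty ball changes
nothing.

\begin{lemma}\label{lem:erase}
Suppose a disk missing $\alpha\cup\beta$ cuts a tangle
$(B,\alpha\cup\beta)$ into $(B_\alpha,\alpha)$ and $(B_\beta,\beta)$.
Then
\[
(B,\alpha)\cong(B_\alpha,\alpha)
\qquad\text{and}\qquad
(B,\alpha\cup\beta)\cong(B,\alpha)\bsum(B,\beta).
\]
\end{lemma}

\begin{proof}
Erasing $\beta$ gives
$(B,\alpha)=(B_\alpha,\alpha)\bsum(B_\beta,\emptyset)\cong(B_\alpha,\alpha)$.
Likewise $(B,\beta)\cong(B_\beta,\beta)$. Substitute these into
$(B,\alpha\cup\beta)=(B_\alpha,\alpha)\bsum(B_\beta,\beta)$.
\end{proof}

As a first consequence we recover the freedom of movement provided by
Wu's isotopy \cite[Lemma 2]{Wu}, \cite[Lemma 3.2]{T1}.

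\begin{lemma}\label{lem:shuffle}
Let $D$ be a compressing disk. Reorder the critical points above $P$ in
any way that preserves the order of those on $\alpha$ and the order of
those on $\beta$, leaving the critical points below $P$ alone. The
resulting sequence of maxima and minima is that of a link isotopic to
$L$.
\end{lemma}

\begin{proof}
The projection of $\alpha$ to $S^2$ misses a disk, so some
orientation-preserving diffeomorphism $f$ of $S^2$ carries it into the
open eastern hemisphere. Put $\alpha'=(f\times g)(\alpha)$, where $g$ is
an increasing diffeomorphism of $[0,\infty)$. Define $\beta'$ in the
same way over the open western hemisphere, with its own $f$ and $g$.
Choose the two maps $g$ so that the critical points of
$\alpha'\cup\beta'$ occur in the required order.

By construction $(B,\alpha')\cong(B,\alpha)$ and
$(B,\beta')\cong(B,\beta)$, and the vertical disk over the equator
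separates $\alpha'$ from $\beta'$. Lemma \ref{lem:erase}, applied to $D$
and to this disk, gives a homeomorphism
$h\colon(B,\alpha\cup\beta)\to(B,\alpha'\cup\beta')$. Extend $h$ below
$P$ by $(h|_P)\times\mathrm{id}$, fixing the south pole. The extension
is an orientation-preserving homeomorphism of $S^3$, so $h(L)$ is
isotopic to $L$. It preserves heights below $P$, and any corners of
$h(L)$ on $P$ can be rounded without creating critical points.
\end{proof}

\section{Alternating levels}

Fix a compressing disk $D$. List the critical points above $P$ from
bottom to top, and cut the list into \emph{runs} $R_1,\dots,R_k$, the
maximal strings of consecutive points lying on one side of $D$. Both
$\alpha$ and $\beta$ have maxima, so $k\geq2$. For $1\leq i<k$, the
level $C_i$ between $R_i$ and $R_{i+1}$ is called \emph{alternating} for
$D$. The last one, $C_{k-1}$, is the level directly above the highest
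point of $\alpha$.

For a nonempty set $X$ of critical points, let $M_X$ and $m_X$ count its
maxima and minima, and let $\mu(X)=M_X/|X|$ be its proportion of maxima.

\begin{lemma}\label{lem:ratio}
If $X$ is a nonempty final segment of $R_i$ and $Y$ is a nonempty
initial segment of $R_{i+1}$, then $\mu(X)\geq\mu(Y)$.
\end{lemma}

\begin{proof}
The blocks $X$ and $Y$ are adjacent and lie on different sides of $D$,
so Lemma \ref{lem:shuffle} lets us exchange them. By Remark
\ref{rmk:four} the total width changes by
\[
4(M_Xm_Y-m_XM_Y)=4\,|X|\,|Y|\,\bigl(\mu(X)-\mu(Y)\bigr).
\]
This is nonnegative because $L$ is in thin position.
\end{proof}

Thinness is part of the definition of an alternating level in \cite{T1}.
The next theorem shows that it is automatic, and contains
\cite[Lemma 4.3 and Theorem 4.5]{T1}.

\begin{theorem}\label{thm:alt}
Every alternating level $C$ is thin. If $S$ is a level in $B$ below $C$,
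possibly $P$ itself, then $|C\cap\alpha|<|S\cap\alpha|$ unless $\alpha$
has no critical point between $S$ and $C$, and the same holds for
$\beta$. In particular $w(C)<w(S)$.
\end{theorem}

\begin{proof}
Since $P$ is thin, $R_1$ begins with a minimum. Since $L$ is unsplit,
$2(M_{R_k}-m_{R_k})=w(C_{k-1})>0$. Together with Lemma \ref{lem:ratio}
these facts give
\[
1>\mu(R_1)\geq\mu(R_2)\geq\dots\geq\mu(R_k)>\tfrac12 .
\]
Now let $i<k$, let $X$ be a nonempty final segment of $R_i$, and let $y$
be the first point of $R_{i+1}$. By Lemma \ref{lem:ratio} again,
\[
\mu(X)\geq\mu(R_{i+1})>\tfrac12
\qquad\text{and}\qquad
\mu(\{y\})\leq\mu(R_i)<1 .
\]
Taking $|X|=1$ shows that $R_i$ ends with a maximum, and the second
inequality says that $y$ is a minimum. So $C_i$ is thin.

The critical points of $\alpha$ between $S$ and $C$ form a disjoint
union of final segments of runs below $C$, and each such segment has
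more maxima than minima. So if there are any such points, then
$|C\cap\alpha|<|S\cap\alpha|$; if there are none, the two numbers are
equal. The same applies to $\beta$. At least one critical point lies
between $S$ and $C$, so $w(C)<w(S)$.
\end{proof}

\section{Counting disjoint irreducible compressing disks}

We recall three notions from \cite{T1}.

\begin{defin}
A thin level above $P$ is \emph{potentially alternating} if its width is
less than that of every thin level in $B$ below it, $P$ included. Call
these levels $A_1,A_2,\dots$ from bottom to top, and put $A_0=P$. A
compressing disk has \emph{height} $i$ if its short side meets $A_{i-1}$
and misses $A_i$.

A compressing disk $D$ is \emph{reducible} if there is a disk
$E\subset B_\alpha-L$ whose boundary consists of an arc in $D$ and an
arc that is essential in the punctured disk $(B_\alpha\cap P)-L$.
Otherwise $D$ is \emph{irreducible}.
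\end{defin}

\begin{remark}\label{rmk:height}
By Theorem \ref{thm:alt}, every alternating level for $D$ is one of
$A_1,A_2,\dots$. In particular the level directly above the highest
point of $\alpha$ is some $A_i$. By the same theorem $\alpha$ meets
every level in $B$ below this $A_i$. So $D$ has exactly one height $i$,
and \emph{the highest point of $\alpha$ is the critical point directly
below $A_i$}.
\end{remark}

\begin{lemma}\label{lem:oneside}
The short side $\alpha$ of an irreducible disk $D$ lies entirely on one
side of every compressing disk $D'$.
\end{lemma}

\begin{proof}
Suppose $D'$ has strands of $\alpha$ on both sides. The homeomorphism
$(B,\alpha)\cong(B_\alpha,\alpha)$ of Lemma \ref{lem:erase} carries $D'$
to a disk $E$, properly embedded in $B_\alpha-\alpha$, with strands of
$\alpha$ on both sides. Both disks bounded by $\partial E$ in
$\partial B_\alpha$ are punctured, since an unpunctured one would form
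with $E$ a sphere splitting $L$.

Take a small disk in $\partial B_\alpha-\alpha$ that meets $\partial E$
in one arc, and carry it onto $D$ by an isotopy of $(B_\alpha,\alpha)$.
Now $\partial E$ consists of an arc in $D$ and an arc in
$B_\alpha\cap P$ with punctures on both sides. So $D$ is reducible, a
contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.6]{T1}}]\label{thm:same}
Let $D$ and $D'$ be irreducible compressing disks with short sides
$\alpha$ and $\alpha'$. If their heights agree, then $\alpha=\alpha'$.
If their heights differ, then $\alpha\cap\alpha'=\emptyset$.
\end{theorem}

\begin{proof}
If $\alpha$ and $\alpha'$ share a point, then Lemma \ref{lem:oneside}
gives $\alpha\subset\alpha'$ and, symmetrically,
$\alpha'\subset\alpha$. So they are equal or disjoint. If both disks
have height $i$, then by Remark \ref{rmk:height} both short sides
contain the critical point directly below $A_i$, so they are equal. If
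the heights differ, the short sides cannot be equal.
\end{proof}

\begin{remark}\label{rmk:parallel}
Disjoint compressing disks with the same short side are parallel.
Indeed, they cut $B$ into three balls, and both outer balls contain
strands. A strand in the middle ball would make the two disks partition
the strands differently.
\end{remark}

\begin{corollary}[{\cite[Corollaries 6.7 and 6.8]{T1}}]\label{cor:bound}
Disjoint, nonparallel, irreducible compressing disks have different
heights. If $w(P)=w_n$, then any collection of pairwise disjoint,
pairwise nonparallel, irreducible compressing disks above $P$ has at
most $n$ members.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:same} and Remark
\ref{rmk:parallel}. The widths of $A_1,A_2,\dots$ are distinct members
of $\{w_0,\dots,w_{n-1}\}$, so at most $n$ heights are available.
\end{proof}

When $n=0$ there is no level $A_1$, so Remark \ref{rmk:height} excludes
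compressing disks altogether, as in Wu's theorem.

\section{Uniqueness of the compressing disk}

\begin{theorem}[{\cite[Theorem 7.2 and Corollary 7.3]{T1}}]\label{thm:unique}
If at most one level above $P$ is potentially alternating, then $P$ has
at most one compressing disk above it, up to isotopy. This applies in
particular when $w(P)=w_1$.
\end{theorem}

\begin{proof}
By Remark \ref{rmk:height}, any compressing disk has $A_1$ as its only
alternating level. Its short side therefore consists of the strands with
a critical point below $A_1$. So all compressing disks give the same
partition $\{\alpha,\beta\}$.

The rest is a standard outermost arc argument. Isotope two compressing
disks $D$ and $D'$ so that they are transverse and $D\cap D'$ has as few
components as possible. As $L$ is unsplit, an innermost circle of
intersection could be removed, so there are only arcs. If there are any,
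one that is outermost in $D'$ cuts off a disk $E\subset D'$ lying on one
side of $D$, say in $B_\alpha$; the other case is identical. The disk
$E$ divides $B_\alpha$ into two balls.

Suppose both balls contain strands. As $L$ is unsplit, both contain
points of $L\cap P$. Then $E$ and one half of $D$ form a compressing
disk that cuts off a nonempty proper part of $\alpha$, which is
impossible. So one of the balls misses $L$, and pushing $D$ across it
removes the arc, contrary to minimality. Hence $D\cap D'=\emptyset$, and
the disks are parallel by Remark \ref{rmk:parallel}.
\end{proof}

\end{document}
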